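\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The local theta correspondence over close local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

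\begin{document}

\begin{abstract}
Kazhdan showed that the Hecke algebra of a split reductive group at a
given level is the same over any two sufficiently close local fields.
We prove the corresponding statement for the Weil representation. For
every symplectic-orthogonal dual pair, the vectors of a given level in
the Weil representation form a Hecke bimodule which depends only on the
defining data modulo an explicit power of the maximal ideal. That power
is independent of the ranks of the groups. The orthogonal group may be
wildly ramified, the symplectic group may be replaced by its metaplectic
cover, and no characteristic or residue characteristic is excluded. It
follows that Kazhdan's transfer preserves big theta lifts, small theta
lifts and first occurrences.
\end{abstract}

\maketitle


\section{\bf Introduction}


Let $F$ be a non-archimedean local field of any characteristic, with
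ring of integers $\O$ and maximal ideal $\p=\varpi\O$, and let $\psi$ be
an additive character of conductor $\O$. Let $W$ be a symplectic space
of dimension $2n$, and $(V,Q)$ a quadratic space of dimension $d$ whose
polar form $B(u,v)=Q(u+v)-Q(u)-Q(v)$ is nondegenerate. Put $G=\Sp(W)$
and $H=\OO(V)$. The Weil representation $S$ is a representation of
$\Gt\times H$, where $\Gt$ is a central extension of $G$ by the circle,
split for even $d$ and metaplectic for odd $d$. If $\pi$ is an
irreducible genuine representation of $\Gt$, the largest $\pi$-isotypic
quotient of $S$ is
\[
\pi\otimes\Theta(\pi)
\]
for a representation $\Theta(\pi)$ of $H$, the big theta lift. Its
largest semisimple quotient $\theta(\pi)$ is the small theta lift. Lifts
from $H$ to $\Gt$ are defined in the same way.

Two local fields $F$ and $F'$ are called $N$-close if
$\O/\p^N\cong\O'/\p'^N$. A field of positive characteristic is $N$-close
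to some $p$-adic field for every $N$. Kazhdan (\cite{Ka}) proved that
the Hecke algebras of a split group at a fixed level are isomorphic over
sufficiently close fields, so that irreducible representations of that
level can be transferred from $F$ to $F'$. The problem we consider is
whether this transfer commutes with theta lifting.

Many other constructions are known to commute with it. Lemaire
(\cite{Le}) treated Whittaker models of ${\rm GL}_n$, and Ganapathy
(\cite{Ga1}) treated parabolic induction, local coefficients and
Plancherel measures. She also extended Kazhdan's theorem to all
connected reductive groups (\cite{Ga2}), and Das (\cite{Da}) recently
extended it to tame covers of ${\rm SL}_2$. For the Fargues--Scholze
correspondence see \cite{LH}. The result nearest to our problem is due
to Aizenbud, Avni and Gourevitch (\cite{AAG}), who compare the Hecke
modules of functions on certain spherical varieties over close fields.

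We know of no earlier result for the Weil representation of a
symplectic-orthogonal pair. Here the symplectic group acts by Fourier
transforms, so there are no orbits to match. Moreover a finite
presentation of the Hecke module over $F$ gives only a map to the module
over $F'$. To see that the map is bijective one needs estimates which
are uniform in $F'$. In particular, if fields of characteristic $2$ are
to be reached, no estimate may involve the valuation of $2$.

In this paper we solve the problem for all symplectic-orthogonal pairs.
To state the result, fix a self-dual lattice $\Lambda\subset W$, and a
lattice $L\subset V$ which is maximal subject to $Q(L)\subseteq\O$. Let
$L^\#$ be the dual of $L$ under $B$, and let $\delta\geq0$ be the least
integer with $\varpi^\delta L^\#\subseteq L$. (In odd residue
characteristic $\delta\leq1$.) For $k,m\geq1$ put
\[
K_k=\{g\in G:(g-1)\Lambda\subseteq\varpi^k\Lambda\},\qquad
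J_m=\{h\in H:(h-1)L^\#\subseteq\varpi^mL\}.
\]
For $k\geq k_0:=\max(1,2\delta)$ the group $K_k$ has a canonical lift to
$\Gt$ (Lemma \ref{L:lift}).

\begin{Def}\label{D:close}
The data $(F,\psi,L,Q)$ and $(F',\psi',L',Q')$ are $N$-close if there is
a ring isomorphism $\O/\p^N\cong\O'/\p'^N$ which sends $\varpi$ to
$\varpi'$, matches the coefficients of $Q$ and $Q'$ in some bases of $L$
and $L'$, and matches the characters $x\mapsto\psi(\varpi^{-N}x)$ and
$x'\mapsto\psi'(\varpi'^{-N}x')$.
\end{Def}

If $N\geq 2\delta+2$, every field which is $N$-close to $F$ carries such
data.

\begin{Thm}[Main Theorem]\label{T:main}
Let $m\geq1$ and $k_0\leq k\leq m+2\delta$, and suppose we are given
$N$-close data with
\[
N\geq m+2\delta+7.
\]
Then there are Kazhdan isomorphisms
\[
\kappa_G:\He(\Gt,K_k)\to\He(\Gt',K_k'),\qquad
\kappa_H:\He(H,J_m)\to\He(H',J_m'),
\]
and a bijective isometry
\[
S^{K_k\times J_m}\longrightarrow S'^{\,K'_k\times J'_m}
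\]
which intertwines the Hecke actions through $\kappa_G$ and $\kappa_H$.
The isomorphism $\kappa_H$ does not depend on $n$.
\end{Thm}

Like Kazhdan's, these isomorphisms send the double coset of a generator
to that of a congruent matrix. They are described in Propositions
\ref{P:kappaG} and \ref{P:kappaH}. We construct them along the way,
since we need them for covering groups and for disconnected groups.

Write $\pi\mapsto\pi'$ and $\sigma\mapsto\sigma'$ for the resulting
transfers of irreducible representations.

\begin{Thm}\label{T:theta}
Let $k\geq2\delta+2$ be even, put $m=k+2\delta$, and suppose we are
given $N$-close data with $N\geq k+4\delta+7$. Let $\pi$ be an
irreducible genuine representation of $\Gt$ with $\pi^{K_k}\neq0$.
\begin{enumerate}[(1)]
\item The lifts $\Theta(\pi)$ and $\Theta(\pi')$ are generated by
$\Theta(\pi)^{J_m}$ and $\Theta(\pi')^{J'_m}$, and these two Hecke
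modules are isomorphic through $\kappa_H$.
\item The small lift $\theta(\pi')$ is the transfer of $\theta(\pi)$.
\end{enumerate}
The same holds for lifts from $H$ to $\Gt$, with the letters $K$ and $J$
exchanged.
\end{Thm}

As $N$ and $\kappa_H$ are independent of $n$, the representations
$\sigma$ and $\sigma'$ first occur at the same place in the symplectic
tower. The two big lifts also have matching composition series (Remark
\ref{R:length}). Thus theorems on theta lifts over $p$-adic fields can
be carried to positive characteristic. We illustrate this at the end of
the paper with the theorem of Gan and Takeda (\cite{GT}). We do not
treat unitary or quaternionic pairs, and we have not optimized the
constant $7$.

The proof has two parts. First we show that $S^{J_m}$ is generated by an
explicit finite dimensional subspace. Statements of this kind go back to
Howe and Waldspurger in odd residue characteristic (\cite{H2},
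\cite[Ch.~5]{MVW}, \cite{Wa}). Takeda (\cite{Ta}) used Weil's bilinear
cocycle to make their lattice model available in residue characteristic
$2$, and obtained such a statement for unramified pairs at levels
divisible by $2\varpi$. We use the same model, but we avoid Cayley
transforms, and our bounds do not involve the valuation of $2$. Secondly
we show that the matrix coefficients of this subspace are multiplicative
along reduced words in the affine Weyl group. They are therefore
determined by finitely many finite matrices, and they determine the
module because $S$ is unitary.

The paper is arranged as follows. Section 2 sets up the Weil
representation, and Section 3 collects facts on maximal lattices. The
generation lemmas are in Section 4, and the multiplicativity is in
Section 5. In Section 6 we compare the finite dimensional data over
close fields. The two theorems are proved in Sections 7 and 8.

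\quad\\
\begin{center} {\bf Notations} \end{center}
All representations are complex and smooth, and $n,d\geq1$. We fix a
symplectic basis $e_1,\dots,e_n,f_1,\dots,f_n$ of $\Lambda$, with
$\la e_i,f_i\ra=1$, and a basis of $L$. Matrices refer to these bases.
A bilinear form on $V$ is extended to $V^n$ by summing over the
coordinates. The symbol $\gt$ denotes a lift of $g\in G$ to $\Gt$.

For a compact open subgroup $K$, we write $\ep_K$ for its Haar measure
of mass one, and $[g]=\ep_Kg\,\ep_K$ for the element of the Hecke
algebra defined by $g$. The involution is $[g]^*=[g^{-1}]$. Hecke
algebras of $\Gt$ are genuine, so that $[z\gt]=z[\gt]$ for $z$ in the
circle. Objects over $F'$ carry a prime.


\section{\bf The Weil representation in arbitrary characteristic}


Let $\beta$ be the bilinear form on $V$ with upper triangular matrix
such that $\beta(v,v)=Q(v)$. It is integral on $L$, and
$B(u,v)=\beta(u,v)+\beta(v,u)$. On $V\otimes W$ put
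\[
\boldsymbol\beta=\beta\otimes\la-,-\ra,\qquad
\mathbf B=B\otimes\la-,-\ra,
\]
so that $\mathbf B(a,b)=\boldsymbol\beta(a,b)-\boldsymbol\beta(b,a)$.
For $u,v\in V^n$ we write $(u,v)=\sum_i(u_i\otimes e_i+v_i\otimes f_i)$.

Let $S=C_c^\infty(V^n)$, with the $L^2$-product for which $L^n$ has
volume one. Define
\begin{equation}\label{E:rho}
\rho(u,v)\varphi(x)=\psi\big(B(x,v)+\beta(v,u)\big)\varphi(x+u).
\end{equation}
A direct computation gives
\begin{equation}\label{E:cocycle}
\rho(a)\rho(b)=\psi(\boldsymbol\beta(a,b))\rho(a+b).
\end{equation}
So $\rho$ is the Schr\"odinger representation of the Heisenberg group
with cocycle $\boldsymbol\beta$, in the sense of \cite{We}. This cocycle
is $G$-invariant. By the Stone--von Neumann theorem, each $g\in G$ has a
lift, that is, a unitary operator $\gt$ on $S$ with
\[
\gt\rho(a)\gt^{-1}=\rho(ga)\qquad(a\in V\otimes W),
\]
and the lift is unique up to a scalar. The lifts form the group $\Gt$.

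The group $H$ acts by $h\varphi(x)=\varphi(h^{-1}x)$, and it commutes
with $\Gt$. Indeed, $G$ is generated by $(u,v)\mapsto(-v,u)$ and by the
maps $(u,v)\mapsto(u,v+ub)$ for symmetric matrices $b$. The first is
lifted by the Fourier transform with kernel $\psi(-B(x,y))$. The others
are lifted by multiplication by
\begin{equation}\label{E:unipotent}
\psi\Big(-\sum_ib_{ii}Q(x_i)-\sum_{i<j}b_{ij}B(x_i,x_j)\Big).
\end{equation}
Outside characteristic $2$, this is the usual Weil representation of the
pair.

For $t\geq0$ let $A_t=\varpi^tL\otimes\Lambda$. Its dual under
$\mathbf B$ is $A_t^\perp=\varpi^{-t}L^\#\otimes\Lambda$. By
\eqref{E:cocycle}, $\rho$ is a homomorphism on $A_0$. Let $S_t$ be the
space of vectors fixed by $\rho(A_t)$. Then
\[
S_t=\big\{\text{functions on }(\varpi^{-t}L^\#/\varpi^tL)^n\big\},
\qquad S=\bigcup_tS_t.
\]
The operators $\rho(A_t^\perp)$ act irreducibly on $S_t$, because they
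include all translations and all multiplications by characters. The
space $S_t$ is stable under $\OO(L)$ and under lifts of $\Sp(\Lambda)$,
and $J_{2t}$ acts trivially on it if $t\geq1$. If $\varpi g$ is
integral, then so is $\varpi g^{-1}$, and hence
$\gt S_t\subseteq S_{t+1}$.

\begin{Lem}\label{L:lift}
\begin{enumerate}[(1)]
\item Each element of $K_{k_0}$ has a unique lift acting trivially on
$S_0$. If $k\geq\max(1,2t+2\delta)$, these lifts of $K_k$ act trivially
on $S_t$.
\item If $y$ and $gyg^{-1}$ both lie in $K_{k_0}$, conjugation by $\gt$
takes the lift of $y$ to the lift of $gyg^{-1}$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $y\in K_k$ and $a\in A_t^\perp$. Then $b=(y-1)a$ lies in
$A_{t+\delta}$, while $a\in\varpi^{-t-\delta}A_0$. So
$\boldsymbol\beta(a,b)\in\O$, and $\rho(ya)=\rho(a)\rho(b)=\rho(a)$ on
$S_t$. By Schur's lemma every lift of $y$ is a scalar on $S_t$. Both
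assertions follow.

(2) We have two lifts of $gyg^{-1}$, one fixing $\gt S_0$ pointwise and
the other fixing $S_0$ pointwise. They are unitary and proportional, so
it is enough to show that these subspaces are not orthogonal. By the
Cartan decomposition we may take $g$ diagonal. Then $\gt S_0$, which is
the fixed space of $\rho(gA_0)$, contains the characteristic function of
a lattice. So does $S_0$.
\end{proof}

From now on we regard $K_{k_0}$ as a subgroup of $\Gt$.


\section{\bf On maximal lattices}


A lattice is called maximal if it is maximal among those on which $Q$ is
integral. Every lattice on which $Q$ is integral lies in a maximal one.
The maximality of $L$ says that
\begin{equation}\label{E:maximal}
x\in L^\#\text{ and }Q(x)\in\O\quad\Longrightarrow\quad x\in L.
\end{equation}
The next two lemmas are classical (see \cite{Kn} and \cite{Ei}). We
include proofs to show that the valuation of $2$ plays no role.

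\begin{Lem}\label{L:Hensel}
Let $k>2\delta$, and let $Q_1$ be a quadratic form on $L$ whose
coefficients agree with those of $Q$ modulo $\p^k$. Then
$Q_1\circ(1+Y)=Q$ for some $Y\in\varpi^{k-\delta}\End(L)$.
\end{Lem}
\begin{proof}
Write $Q_1(z)-Q(z)=b(z,z)$, where $b$ is bilinear with coefficients in
$\p^k$. The polar form $B_1$ of $Q_1$ is congruent to $B$ modulo $\p^k$,
so the matrix $\varpi^\delta B_1^{-1}$ is integral. Define
$Y\in\varpi^{k-\delta}\End(L)$ by $B_1(y,Yz)=-b(y,z)$. Then
\[
Q_1(z+Yz)=Q(z)+Q_1(Yz).
\]
The new error has coefficients in $\p^{2k-2\delta}$, and
$2k-2\delta>k$. Now iterate and pass to the limit.
\end{proof}

Call a grading $V=\bigoplus_{j\in\mathbb Z}V_j$ {\it adapted} if $L$ is
graded, $B(V_i,V_j)=0$ for $i+j\neq0$, and $Q(V_j)=0$ for $j\neq0$. The
operator acting by $\varpi^j$ on $V_j$ then lies in $H$.

\begin{Lem}\label{L:divisors}
Every maximal lattice $L_1$ equals $aL$, where $a$ is the operator of
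some adapted grading.
\end{Lem}
\begin{proof}
Let $B(L,L_1)=\p^{-k}$. If $k\leq0$, then $Q$ is integral on $L+L_1$,
and so $L_1=L$. Let $k\geq1$. By \eqref{E:maximal},
$\varpi^kL_1\subseteq L$ and $\varpi^kL\subseteq L_1$. Choose
$x\in\varpi^kL_1$ and $y\in L$ with $B(x,y)=1$. As $Q(x)\in\p^{2k}$, the
equation
\[
Q(x+by)=Q(x)+b+b^2Q(y)=0
\]
has a root $b\in\p^{2k}$, and $x+by\in\varpi^kL_1$. Replacing $x$ by a
unit multiple of $x+by$, and then $y$ by $y-Q(y)x$, we may assume also
that $Q(x)=Q(y)=0$. The unimodular planes $\O x+\O y$ and
$\p^{-k}x+\p^ky$ split off orthogonally from $L$ and $L_1$. Their
complements are maximal lattices in the same space. Give $x$ and $y$ the
degrees $-k$ and $k$, and use induction on $d$.
\end{proof}

Put
\[
\Omega=\{h\in H:\varpi hL\subseteq L\}.
\]
By \eqref{E:maximal} the condition is equivalent to
$B(hL,L)\subseteq\p^{-1}$. Hence $\Omega=\Omega^{-1}$, and
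$hS_t\subseteq S_{t+1}$ for $h\in\Omega$.

\begin{Lem}\label{L:generators}
The algebra $\He(H,J_m)$ is generated by the $[h]$ with $h\in\Omega$.
\end{Lem}
\begin{proof}
The group $\OO(L)\subseteq\Omega$ normalizes $J_m$. So by Lemma
\ref{L:divisors} it suffices to treat $[a]$, where $a$ comes from an
adapted grading. Write $a=a_1a_2$, where $a_1\in\Omega$ acts on $V_j$ by
$\varpi^{\sgn j}$. Then $a_2$ comes from an adapted grading with smaller
top degree, unless $a=1$. So we need only show $[a]=[a_1][a_2]$.

The ring $\Hom(L^\#,\varpi^mL)$ is topologically nilpotent, and it is
stable under left and right multiplication by the projections to the
$V_j$. By Gaussian elimination, each $y\in J_m$ is a product $y_+y_-$ of
elements of $1+\Hom(L^\#,\varpi^mL)$, where $y_+-1$ strictly raises the
degree and $y_-$ does not raise it. Both factors lie in $H$
(\cite[Prop.~2.1.8]{CGP}). The exponents of $a_1$ and $a_2$ are
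nondecreasing in $j$, so $a_1y_+a_1^{-1}$ and $a_2^{-1}y_-a_2$ lie in
$J_m$. Thus $[a_1ya_2]=[a]$ for all $y\in J_m$, and we average over $y$.
\end{proof}


\section{\bf Two generation lemmas}


We decompose $S_t$ under $A_0$, which amounts to passing to the lattice
model. For $w=(\xi,\eta)\in L^\#\otimes\Lambda$, let $S(t,w)$ be the
space on which $\rho(A_0)$ acts by the character
$a\mapsto\psi(\varpi^{-t}\mathbf B(w,a))$. Then $S_t=\sum_wS(t,w)$. A
function $\varphi\in S(t,w)$ is supported on $\varpi^{-t}\xi+(L^\#)^n$,
and
\begin{equation}\label{E:eigen}
\varphi(x+u)=\psi(-\varpi^{-t}B(\eta,u))\varphi(x)\qquad(u\in L^n).
\end{equation}
We view $w$ as a map $L\to\Lambda$ and as a map $\Lambda\to L^\#$ by the
rule
\[
\mathbf B(w,y\otimes\lambda)=\la w(y),\lambda\ra=B(w(\lambda),y).
\]

\begin{Lem}\label{L:key1}
If $m\geq1$ and $2s\geq m$, then $S^{J_m}$ is generated under $\Gt$ by
$S_s^{J_m}$.
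\end{Lem}
\begin{proof}
Let $t>s$, so that $t\geq2$ and $2t-2\geq m$. Let $\varphi\in S(t,w)$
satisfy $\ep_{J_m}\varphi\neq0$. We will show that
$\varphi\in\gt S_{t-1}$ for some $g$. This gives
$S_t^{J_m}\subseteq\sum_g\gt S_{t-1}^{J_m}$, and the lemma follows by
induction.

Take $y,z\in L$ and $b\in\p^{2t-2}$. In the Clifford algebra of $Q$, the
element $1+bzy$ has the unit norm $\nu=1+bB(y,z)+b^2Q(y)Q(z)$.
Conjugation by it sends $x\in V$ to
\[
x+\frac b\nu\Big(B(x,y)\big((1+bB(y,z))z-bQ(z)y\big)
-B(x,z)\big(y+bQ(y)z\big)\Big).
\]
This map is an isometry, because conjugation preserves squares. Call it
$h^{-1}$. Then $h\in J_m$. Since $b^2\varpi^{-t}\in\p^t$, for
$x\in\varpi^{-t}L^\#$ we have
\[
h^{-1}x\equiv x+b\big(B(x,y)z-B(x,z)y\big)\pmod{\varpi^tL},
\]
and the second term lies in $L$. We apply \eqref{E:eigen}. As
$b\varpi^{-t}\in\O$, we may replace $x_i$ by $\varpi^{-t}\xi_i$ in the
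resulting phase. Using
\[
\la w(y),w(z)\ra=\sum_i\big(B(\xi_i,y)B(\eta_i,z)-B(\xi_i,z)B(\eta_i,y)\big),
\]
we obtain
\[
h\varphi=\psi\big(-b\varpi^{-2t}\la w(y),w(z)\ra\big)\varphi.
\]
The scalar must be $1$, since $\ep_{J_m}\varphi\neq0$. Letting $b$ vary
gives $\la w(L),w(L)\ra\subseteq\p^2$.

Hence the symplectic form is integral on
$\varpi^{-1}w(L)+\varpi\Lambda$, and this lattice lies in a self-dual
lattice $g\Lambda$. Dualizing $\varpi\Lambda\subseteq g\Lambda$ gives
$\varpi g\Lambda\subseteq\Lambda$, so $gA_{t-1}\subseteq A_0$. Also
$w(L)\subseteq\varpi g\Lambda$, so
$\mathbf B(w,gA_{t-1})\subseteq\p^t$. Thus $\rho(gA_{t-1})$ fixes
$\varphi$, which means that $\varphi\in\gt S_{t-1}$.
\end{proof}

\begin{Lem}\label{L:key2}
If $k\geq k_0$, $2s\geq k$ and $s>\delta$, then $S^{K_k}$ is generated
under $H$ by $S_s^{K_k}$.
\end{Lem}
\begin{proof}
Let $t>s$, and let $\varphi\in S(t,w)$ satisfy $\ep_{K_k}\varphi\neq0$.
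As before, it suffices to find $h\in H$ with $\varphi\in hS_{t-1}$.

For $b\in\p^{2t-2}$, multiplication by $\psi(bQ(x_1))$ lifts an element
of $K_k$ by \eqref{E:unipotent}, and it acts trivially on $S_0$. So it
belongs to $K_k\subset\Gt$. Since $t\geq\delta+2$, it acts on $\varphi$
by the scalar $\psi(b\varpi^{-2t}Q(\xi_1))$. Hence
$Q(w(f_1))=Q(\xi_1)\in\p^2$. Lifts of $\Sp(\Lambda)$ normalize $K_k$ and
satisfy $\gt S(t,w)=S(t,gw)$, and $\Sp(\Lambda)$ is transitive on the
primitive vectors of $\Lambda$. Therefore $U=w(\Lambda)$ satisfies
$Q(U)\subseteq\p^2$.

By \eqref{E:maximal}, $U\subseteq L$. So $Q$ is integral on
$\varpi^{-1}U+\varpi L$, and by Lemma \ref{L:divisors} this lattice lies
in some $hL$. Dualizing $\varpi L\subseteq hL$ gives
$\varpi hL\subseteq L^\#$, and so $\varpi^{t-1}hL\subseteq L$. The
vectors $\xi_i$ and $\eta_i$ lie in $U\subseteq\varpi hL$. Hence
$\rho(u,0)$ and $\rho(0,u)$ fix $\varphi$ for all
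$u\in(\varpi^{t-1}hL)^n$, which means that $\varphi\in hS_{t-1}$.
\end{proof}


\section{\bf On Hecke algebras}\label{S:Hecke}


For $0\leq j\leq n$, let $\Lambda_j\subseteq\Lambda$ be obtained by
multiplying $f_1,\dots,f_j$ by $\varpi$. A {\it standard parahoric
subgroup} $P$ is the stabilizer in $G$ of every member of a nonempty set
of the $\Lambda_j$. Let $\Af_P$ be the ring of endomorphisms preserving
these lattices and their duals, so that $P=G\cap\Af_P$. The smallest $P$
is the Iwahori subgroup $I$. We have
\[
\varpi\Af_P\subseteq\Af_I\subseteq\End(\Lambda),
\]
and each $\Af_P$ is defined by lower bounds on the valuations of the
matrix entries. Write $G=\coprod_\tau I\tau I$, where $\tau$ runs over
the affine Weyl group, and let $\ell$ be the length function.

Fix $t\geq0$ and $M\geq\max(1,2t+2\delta)$. Put
\[
I_M=G\cap(1+\varpi^M\Af_I)\subseteq K_M,\qquad\ep=\ep_{I_M},\qquad
\He=\He(\Gt,I_M).
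\]
Let $\Pi$ be the average of $\rho$ over $A_t$. It is the orthogonal
projection onto $S_t$, and $\ep\Pi=\Pi\ep=\Pi$.

\begin{Lem}\label{L:mult}
Let $g_1\in I\tau_1I$ and $g_2\in I\tau_2I$, where
$\ell(\tau_1\tau_2)=\ell(\tau_1)+\ell(\tau_2)$. Then
\[
[\gt_1][\gt_2]=[\gt_1\gt_2]\text{ in }\He,\qquad
\Pi\gt_1\Pi\gt_2\Pi=\Pi\gt_1\gt_2\Pi\text{ on }S.
\]
\end{Lem}
\begin{proof}
Let $C$ be the chamber of the building fixed by $I$. The chambers
$g_1^{-1}C$, $C$, $g_2C$ lie in this order on a minimal gallery. So they
lie in one apartment, and no wall separates $C$ from both of the others.
Now $I$ is transitive on the apartments containing $C$, and lifts of $I$
commute with $\ep$ and $\Pi$. We may therefore assume that $g_1$ and
$g_2$ normalize the diagonal torus.

The group $I_M$ is the product, in any order, of its diagonal part and
the affine root groups $U_{\alpha+M}$. Here $\alpha$ runs over the affine
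roots which are positive on $C$ and minimal with their gradient
(\cite[6.4.48]{BT}). Each such $\alpha$ is positive on $g_1^{-1}C$ or on
$g_2C$. Hence
\[
I_M=(I_M\cap g_1^{-1}I_Mg_1)(I_M\cap g_2I_Mg_2^{-1}).
\]
By Lemma \ref{L:lift}(2), $[\gt_1y\gt_2]=[\gt_1\gt_2]$ for all
$y\in I_M$. This proves the first identity.

Give the lattice $\bigoplus_i(\p^{x_i}e_i+\p^{-x_i}f_i)$ the coordinates
$(x_i)$ in the apartment. The hyperplanes $x_i=\pm\frac12$ are walls,
and $C$ lies between them. So the $i$-th coordinates of
$g_1^{-1}\Lambda$ and $g_2\Lambda$ are neither both positive nor both
negative. Thus each $e_i$ and each $f_i$ lies in one of these two
lattices, and
\[
A_t=(A_t\cap g_1^{-1}A_t)+(A_t\cap g_2A_t).
\]
Write $a\in A_t$ as $a_1+a_2$ accordingly. Then
\[
\Pi\gt_1\rho(a)\gt_2\Pi
=\Pi\rho(g_1a_1)\gt_1\gt_2\rho(g_2^{-1}a_2)\Pi=\Pi\gt_1\gt_2\Pi.
\]
Averaging over $a$ proves the second identity.
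\end{proof}

The second identity is an analogue, for subgroups of the Heisenberg
group, of the consistency condition on idempotents in \cite{MS}. The
next proposition is a form of the presentations of Howe (\cite{H1}) and
Ganapathy (\cite{Ga1}) which also applies to covers. Let
$\He_P\subset\He$ be the subalgebra supported over $P$.

\begin{Prop}\label{P:amalgam}
The algebra $\He$ is the colimit of the unital algebras $\He_P$ along
their inclusions.
\end{Prop}
\begin{proof}
Let $\He(\tau)$ be the part of $\He$ supported over $I\tau I$. We claim
that for a reduced word $\tau=r_1\cdots r_l$ in the simple reflections,
multiplication
\begin{equation}\label{E:tensor}
\He(r_1)\otimes_{\He_I}\cdots\otimes_{\He_I}\He(r_l)\to\He(\tau)
\end{equation}
is bijective. It is surjective by Lemma \ref{L:mult}. Let
$\mathcal C(\tau)$ be the space of all smooth genuine measures over
$I\tau I$. If $\ell(r\tau)>\ell(\tau)$, then
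$IrI\times^II\tau I\to Ir\tau I$ is a homeomorphism, and so
\[
\mathcal C(r)\otimes_{\mathcal C(1)}\mathcal C(\tau)\cong\mathcal C(r\tau).
\]
The idempotent $\ep$ is central in $\mathcal C(1)$. Hence
$\He(r)\otimes_{\He_I}\He(\tau)$ is a direct summand of the left side,
and it injects into the right side. The claim follows by induction.

Let $\mathcal A$ be the colimit, and let $\mathcal A(\tau)$ be the image
in $\mathcal A$ of the source of \eqref{E:tensor}, with $\mathcal A(1)$
the image of $\He_I$. Two reduced words for $\tau$ are connected by
braid moves, and each move takes place inside one $\He_P$. So by the
surjectivity of \eqref{E:tensor}, $\mathcal A(\tau)$ is independent of
the word. The relation $\He(r)\He(r)\subseteq\He(r)+\He_I$ also holds
inside one $\He_P$. It follows that $\sum_\tau\mathcal A(\tau)$ is stable
under left multiplication by $\He_I$ and the $\He(r)$. These generate
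$\mathcal A$, so $\mathcal A=\sum_\tau\mathcal A(\tau)$. By the claim,
each $\mathcal A(\tau)$ maps bijectively onto $\He(\tau)$. Hence
$\mathcal A\cong\He$.
\end{proof}


\section{\bf Close local fields}


We now take $N$-close data as in Theorem \ref{T:main}, and we use the
bases of Definition \ref{D:close}. Put
\[
s=\lceil m/2\rceil,\qquad c=s+\delta+2,\qquad\text{so that }N\geq2c+2.
\]
For $j\leq N$, a congruence modulo $\p^j$ between integral vectors or
matrices over $F$ and $F'$ is understood through the given ring
isomorphism.

The matrices of $\beta$ and $\beta'$ are congruent modulo $\p^N$. The
elementary divisors of $B$, the submodule $\varpi^\delta L^\#\subseteq L$
and the property \eqref{E:maximal} can all be read modulo
$\p^{2\delta+1}$. Hence $\delta'=\delta$, and any lift of the
coefficients of $Q$ to $\O'$ defines a maximal lattice. This justifies
the sentence after Definition \ref{D:close}, and it shows that the roles
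of $F$ and $F'$ are symmetric.

Say that $x\in\varpi^{-c}L$ {\it corresponds} to $x'\in\varpi'^{-c}L'$ if
$\varpi^cx\equiv\varpi'^cx'$ modulo $\p^{2c}$. Extend this to tuples
coordinatewise. The rule $(\iota\varphi)(x')=\varphi(x)$ defines a
unitary isomorphism
\[
\iota:S_{s+2}\to S'_{s+2},
\]
which takes $S_t$ onto $S'_t$ for $t\leq s+2$. The values of
$\psi\circ\beta$ and $\psi'\circ\beta'$ agree on corresponding pairs. So
by \eqref{E:rho},
\begin{equation}\label{E:match}
\iota\rho(a)=\rho'(a')\iota\quad\text{on }S_{s+2}
\end{equation}
whenever $a\in A_{s+2}^\perp$ corresponds to $a'$.

Call $h\in\Omega$ and $h'\in\Omega'$ {\it congruent} if
$\varpi h\equiv\varpi'h'$ modulo $\p^{2c-\delta}$.

\begin{Lem}\label{L:matchH}
\begin{enumerate}[(1)]
\item Every $h\in\Omega$ is congruent to some $h'\in\Omega'$, and
conversely.
\item If $h$ and $h'$ are congruent, then $\iota h=h'\iota$ on
$S_{s+1}$. For $1\leq j\leq m$ we have $h\in J_j$ if and only if
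$h'\in J_j'$.
\item We have $\iota\,\ep_{J_m}=\ep_{J'_m}\iota$ on $S_{s+1}$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Choose an integral matrix $X'\equiv\varpi h$ modulo $\p^N$. The
coefficients of $Q'\circ(\varpi'^{-1}X')$ and $Q'$ agree modulo
$\p'^{N-2}$. By Lemma \ref{L:Hensel}, $h'=\varpi'^{-1}X'(1+Y)$ is an
isometry for some $Y\equiv0$ modulo $\p'^{N-2-\delta}$. Finally
$N-2-\delta\geq2c-\delta$.

(2) Let $x'\in(\varpi'^{-s-1}L'^\#)^n$, and choose $x$ with
$\varpi^{c-1}x\equiv\varpi'^{c-1}x'$ modulo $\p^{2c}$. Then
$\varpi^chx\equiv\varpi'^ch'x'$ modulo $\p^{2c-\delta}$. The value at
$y$ of a function in $S_{s+2}$ depends only on $\varpi^cy$ modulo
$\p^{2c-\delta}$. So for $\varphi\in S_{s+1}$,
\[
(\iota h\varphi)(h'x')=(h\varphi)(hx)=\varphi(x)=(h'\iota\varphi)(h'x').
\]
Thus $\iota h\varphi$ and $h'\iota\varphi$ agree on the support of the
latter. They have the same norm, so they are equal. An element of
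$\Omega$ lies in $J_j$ exactly when it is integral and
$(h-1)\varpi^\delta L^\#\subseteq\varpi^{j+\delta}L$. This depends only
on $\varpi h$ modulo $\p^{j+\delta+1}$, and $j+\delta+1\leq2c-\delta$.

(3) By (1) and (2), $\iota$ identifies the groups of operators induced
by $J_m$ on $S_{s+1}$ and by $J'_m$ on $S'_{s+1}$.
\end{proof}

\begin{Lem}\label{L:matchG}
Let $g\in G$ and $g'\in G'$ be such that $\varpi g$ and $\varpi'g'$ are
integral and congruent modulo $\p^{2c}$. For each lift $\gt$ there is a
unique lift $\gt'$ with $\iota\gt=\gt'\iota$ on $S_{s+1}$.
\end{Lem}
\begin{proof}
Given $a'\in A'^\perp_{s+1}$, choose $a\in A^\perp_{s+1}$ with
$\varpi^{c-1}a\equiv\varpi'^{c-1}a'$ modulo $\p^{2c}$. Then $a$
corresponds to $a'$, and $ga$ to $g'a'$. By \eqref{E:match}, the isometry
$E=\iota\gt\iota^{-1}:S'_{s+1}\to S'_{s+2}$ satisfies
$E\rho'(a')=\rho'(g'a')E$. So for any lift $\gt'$, the map $\gt'^{-1}E$
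commutes with $\rho'(A'^\perp_{s+1})$. In particular it preserves
$S'_{s+1}$. By Schur's lemma it is a scalar of absolute value one.
\end{proof}

We now use Section \ref{S:Hecke} with
\[
t=s+1,\qquad M=2t+2\delta=2c-2.
\]
Dividing each matrix entry by the power of $\varpi$ prescribed in the
definition of $\Af_P$, we get ring isomorphisms
\begin{equation}\label{E:orders}
\Af_P/\varpi^{2c}\Af_P\cong\Af_{P'}/\varpi'^{2c}\Af_{P'}.
\end{equation}
They are compatible with inclusions among the $P$. For $g\in P$ and
$g'\in P'$, call $(\gt,\gt')$ a {\it $P$-pair} if $g$ and $g'$ match
under \eqref{E:orders} and $\iota\gt=\gt'\iota$ on $S_{s+1}$.

\begin{Prop}\label{P:kappaG}
There is a unique algebra isomorphism $\kappa_G:\He\to\He'$ with
$\kappa_G[\gt]=[\gt']$ for every $P$ and every $P$-pair. It preserves
the involution. For $k_0\leq k\leq M$ it sends $\ep_{K_k}$ to
$\ep_{K'_k}$, and hence $\He(\Gt,K_k)$ onto $\He(\Gt',K'_k)$.
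\end{Prop}
\begin{proof}
The group $P$ is generated by its diagonal elements and by the affine
root groups it contains. These are given by the same formulas over both
fields, so $P$ and $P'$ have the same image in \eqref{E:orders}.
Matching elements satisfy the hypothesis of Lemma \ref{L:matchG},
because $\varpi\Af_P\subseteq\End(\Lambda)$. Hence every lift of an
element of $P$ or $P'$ belongs to a $P$-pair.

The $P$-pairs form a group. Indeed, lifts of $P$ map $S_s$ into
$S_{s+1}$, so a product or inverse of $P$-pairs satisfies
$\iota\gt=\gt'\iota$ on $S_s$. By Lemma \ref{L:matchG} this identity
holds on $S_{s+1}$ up to a scalar, and so it holds exactly.

Let $R_P=G\cap(1+\varpi^{2c}\Af_P)$. It lies in $I_M$, so it acts
trivially on $S_{s+1}$. Thus $(\gt,1)$ is a $P$-pair exactly when
$\gt\in R_P$, and likewise over $F'$. The $P$-pairs therefore define an
isomorphism
\begin{equation}\label{E:parahoric}
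\widetilde P/R_P\cong\widetilde P'/R_{P'},
\end{equation}
which is the identity on the circle. Membership in $I$, in $I_M$ or in
$K_k$ for $k\leq M$ can be read in \eqref{E:orders}, and the lifts of
the last two groups are singled out by their action on $S_0$. So
\eqref{E:parahoric} respects these subgroups.

We obtain $*$-isomorphisms $\He_P\cong\He_{P'}$. They are compatible
with inclusions, since a $P$-pair is a $P_1$-pair whenever
$P\subseteq P_1$. Now apply Proposition \ref{P:amalgam}.
\end{proof}

\begin{Rmk}\label{R:split}
Let $d$ be even and $\operatorname{char}F\neq2$. Then $\Gt$ splits over
$G$, uniquely because $G$ is perfect. By the usual formulas, the
splitting extends our lift of $I_M$ provided the discriminant character
of $V$ is trivial on $1+\p^M$. This holds because, by Lemma
\ref{L:Hensel}, $1+\p^M$ consists of similitude factors of $Q$. Through
\eqref{E:parahoric} we get compatible splittings over the $P'$. They
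glue, as $G'$ is the amalgam of the $P'$ (\cite[II.1.7]{Se}). So $\Gt'$
splits, even in characteristic $2$, and the splittings correspond. Then
$\kappa_G$ is the isomorphism of \cite{Ga1}, since the two agree on
generators.
\end{Rmk}


\section{\bf A proof of the main theorem}


For $T\in\He$, let $\Phi(T)$ be the operator $\Pi T\Pi$ on $S_{s+1}$.

\begin{Lem}\label{L:coefficients}
We have $\iota\,\Phi(T)=\Phi'(\kappa_GT)\,\iota$ for all $T\in\He$.
\end{Lem}
\begin{proof}
The map $\iota$ is unitary and takes $S_{s+1}$ onto $S'_{s+1}$, so
$\iota\Pi=\Pi'\iota$ on $S_{s+2}$. Also $\Phi([\gt])=\Pi\gt\Pi$. This
proves the lemma for $T\in\He_P$.

The algebra $\He$ is spanned by $\He_I$ and the products
$T=[\gt_1]\cdots[\gt_l]$, where $g_i\in Ir_iI$ and $r_1\cdots r_l$ is
reduced. For such a product $\kappa_GT=[\gt_1']\cdots[\gt_l']$, with
$g_i'\in I'r_iI'$. Lemma \ref{L:mult}, applied over each field, gives
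\[
\Phi(T)=\Phi([\gt_1])\cdots\Phi([\gt_l]),\qquad
\Phi'(\kappa_GT)=\Phi'([\gt_1'])\cdots\Phi'([\gt_l']).
\]
The factors match by the first paragraph.
\end{proof}

For $T_1,T_2\in\He$ and $\varphi_1,\varphi_2\in S_{s+1}$ we have
\[
(T_1\varphi_1,T_2\varphi_2)=(\Phi(T_2^*T_1)\varphi_1,\varphi_2).
\]
So by the lemma, the vectors $\sum_iT_i\varphi_i$ and
$\sum_i\kappa_G(T_i)\iota\varphi_i$ have the same norm. In particular
one vanishes exactly when the other does. Hence
\[
\Xi:\He S_{s+1}\to\He'S'_{s+1},\qquad
\sum_iT_i\varphi_i\mapsto\sum_i\kappa_G(T_i)\iota\varphi_i,
\]
is a well-defined bijective isometry. It extends $\iota$ on $S_{s+1}$,
and it intertwines $\He$ with $\He'$.

Lemma \ref{L:key1} holds over both fields with the same $s$. It gives
\[
S^{I_M\times J_m}=\He S_s^{J_m},\qquad
S'^{\,I'_M\times J'_m}=\He'S_s'^{\,J'_m}.
\]
By Lemma \ref{L:matchH}(3), $\iota$ takes $S_s^{J_m}$ onto
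$S_s'^{\,J'_m}$. Therefore $\Xi$ restricts to a bijection
\begin{equation}\label{E:Xi}
\Xi:S^{I_M\times J_m}\to S'^{\,I'_M\times J'_m}.
\end{equation}

\begin{Prop}\label{P:kappaH}
There is a unique algebra isomorphism
$\kappa_H:\He(H,J_m)\to\He(H',J'_m)$ with $\kappa_H[h]=[h']$ for all
congruent $h\in\Omega$ and $h'\in\Omega'$. For every $n$, the map
\eqref{E:Xi} is equivariant for $\kappa_H$.
\end{Prop}
\begin{proof}
Let $h$ and $h'$ be congruent, and let $\varphi\in S_s^{J_m}$. Then
$[h]\varphi=\ep_{J_m}h\varphi$ lies in $S_{s+1}$, and
$\iota[h]\varphi=[h']\iota\varphi$ by Lemma \ref{L:matchH}. Since $H$
commutes with $\Gt$, for $T\in\He$ we get
\[
\Xi([h]T\varphi)=\Xi(T[h]\varphi)=\kappa_G(T)[h']\iota\varphi
=[h']\,\Xi(T\varphi).
\]
So \eqref{E:Xi} intertwines $[h]$ with $[h']$. By Lemmas
\ref{L:generators} and \ref{L:matchH}(1), it identifies the images of
the two Hecke algebras.

Now take $n=d$, and let $x_0\in V^n$ be a basis of $V$. The map
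$h\mapsto hx_0$ is a closed embedding, so restriction to this orbit
gives an $H$-equivariant surjection $S\to C_c^\infty(H)$. Hence
$\He(H,J_m)$ acts faithfully on $S^{J_m}$. It then acts faithfully on
$S^{I_M\times J_m}$, which generates $S^{J_m}$ under $\Gt$. The same
holds over $F'$, and this yields $\kappa_H$. It is determined by its
values on generators, and the first paragraph gives the equivariance for
all $n$.
\end{proof}

Finally, let $k_0\leq k\leq m+2\delta$. Then $k\leq M$, and so
$\kappa_G(\ep_{K_k})=\ep_{K_k'}$. Applying these idempotents to
\eqref{E:Xi} proves Theorem \ref{T:main}.\qed


\section{\bf Transfer of theta lifts}


We use the following standard fact, valid for both groups.

\begin{Lem}\label{L:Hom}
Let $X$ be a representation generated by $X^K$, and let $\pi$ be
irreducible with $\pi^K\neq0$. Then restriction identifies $\Hom(X,\pi)$
with the space of Hecke module maps $X^K\to\pi^K$.
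\end{Lem}
\begin{proof}
Restriction is injective because $X^K$ generates $X$. Let $Y$ be the
representation induced from the Hecke module $X^K$ by tensor product.
It surjects onto $X$, and the kernel has no nonzero $K$-fixed vector. A
module map $X^K\to\pi^K$ induces a map $Y\to\pi$. The image of the
kernel is a subrepresentation of $\pi$ with no nonzero $K$-fixed vector,
so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:theta}]
The isomorphisms $\kappa_G$ and $\kappa_H$ respect the idempotents of
$K_k$ and $J_k$, by Proposition \ref{P:kappaG} and Lemma
\ref{L:matchH}(2). So the hypothesis on the level holds over both
fields.

By Lemma \ref{L:key2}, $S^{K_k}$ is generated under $H$ by vectors in
$S_{k/2}$, and these are fixed by $J_k\supseteq J_m$. As
$\pi^{K_k}\otimes\Theta(\pi)$ is a quotient of $S^{K_k}$, the lift
$\Theta(\pi)$ is generated by its $J_m$-fixed vectors. The same applies
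to $\Theta(\pi')$.

Put $K=K_{m+2\delta}$. Since $m$ is even, Lemmas \ref{L:key1} and
\ref{L:lift} show that $S^{J_m}$ is generated by its $K$-fixed vectors.
Its largest $\pi$-isotypic quotient is $\pi\otimes\Theta(\pi)^{J_m}$. By
Lemma \ref{L:Hom}, the largest $\pi^K$-isotypic quotient of
$S^{K\times J_m}$ is therefore
\[
\pi^K\otimes\Theta(\pi)^{J_m}.
\]
Now Theorem \ref{T:main} gives (1).

Every irreducible quotient of $\Theta(\pi)$ has a nonzero $J_m$-fixed
vector, and likewise over $F'$. For irreducible $\sigma$ with
$\sigma^{J_m}\neq0$, part (1) and Lemma \ref{L:Hom} give
\[
\Hom_H(\Theta(\pi),\sigma)\cong\Hom_{H'}(\Theta(\pi'),\sigma').
\]
This is (2).

For lifts from $H$, note that $S^{J_k}$ is generated under $\Gt$ by
$K_m$-fixed vectors, by Lemmas \ref{L:key1} and \ref{L:lift}. Also
$S^{K_m}$ is generated under $H$ by $J_m$-fixed vectors, by Lemma
\ref{L:key2}. The same argument then applies to $S^{K_m\times J_m}$.
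\end{proof}

\begin{Rmk}\label{R:length}
The groups $K_m$ and $J_m$ have Iwahori factorizations, and they are
normal in $\Sp(\Lambda)$ and $\OO(L)$, for which the Iwasawa
decomposition holds. Also $J_m\subset{\rm SO}(V)$. Indeed, for
$h\in J_m$ the isometry $h\oplus1$ of $Q\oplus(-Q)$ is congruent to $1$
modulo $\p$ on the self-dual integral lattice
$\{(x,y)\in L^\#\oplus L^\#:x-y\in L\}$, so its Dickson invariant
vanishes. By \cite[3.7--3.9]{BD}, representations generated by their
$K_m$-fixed, respectively $J_m$-fixed, vectors form a category which is
closed under subquotients and equivalent to that of Hecke modules. So
Theorem \ref{T:theta}(1) identifies the lattices of subrepresentations
of $\Theta(\pi)$ and $\Theta(\pi')$. In particular one big lift is
irreducible exactly when the other is.
\end{Rmk}

We end with the illustration promised in the introduction. Gan and
Takeda (\cite{GT}) proved, in characteristic different from $2$, that
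$\theta(\pi)$ is irreducible or zero, and that it determines $\pi$ when
it is nonzero.

\begin{Cor}
The same holds for $(\Sp(W),\OO(V))$ when $F$ has characteristic $2$.
\end{Cor}
\begin{proof}
Here $d$ is even, and $\Gt$ splits by Remark \ref{R:split}. Given
$\pi_1$ and $\pi_2$, choose $k$ as in Theorem \ref{T:theta} such that
both have $K_k$-fixed vectors. Then choose $N$-close data over a field
of characteristic $0$. The transfer is injective, so both assertions
follow from Theorem \ref{T:theta}(2) and \cite{GT}.
\end{proof}


\end{document}
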